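\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Counting parabolic generating pairs]
{Counting parabolic generating pairs of $2$-bridge link groups and Heckoid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$2$-bridge link; Heckoid group; parabolic generating pair; linking number.}
\subjclass[2020]{Primary 57K32, Secondary 57K10}

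\begin{abstract}
We give a short proof of Agol's theorem that, up to equivalence, a hyperbolic $2$-bridge link group has two parabolic generating pairs and a Heckoid group has one. The pairs are counted inside a single cusp, without determining any symmetry group. For the link groups, the count comes from two linking numbers of opposite signs in the dihedral covering.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Adams \cite{Adams} showed that the hyperbolic $2$-bridge link groups are the only torsion-free Kleinian groups of finite covolume that can be generated by two parabolic transformations, and that each of them is so generated in essentially finitely many ways. Agol \cite{Agol} announced in 2002 that the remaining non-free Kleinian groups generated by two non-commuting parabolics are the Heckoid groups. This was proved by Akiyoshi, Ohshika, Parker, Sakuma and Yoshida \cite{AOPSY}.

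Agol's announcement also gave the number of generating pairs. Two parabolic elements which generate a non-elementary Kleinian group $\Gamma$ form a {\it parabolic generating pair} $\{\alpha,\beta\}$ of $\Gamma$. Such unordered pairs are {\it equivalent} if they differ by inverting members and by a simultaneous conjugation in $\Gamma$.

\begin{theorem}
\label{thm:main}
The number of equivalence classes of parabolic generating pairs is
\begin{enumerate}
\item two, for each hyperbolic $2$-bridge link group $G(r)$;
\item one, for each Heckoid group $G(r;n)$, where $r\in\QQ$ and $n\in\frac12\NN_{\ge3}$.
\end{enumerate}
In {\rm (1)}, the classes are those of the upper and lower meridian pairs.
\end{theorem}

Two approaches to this theorem are in the literature. Agol obtained (1) by showing that every other non-commuting pair of meridians generates a free group. His argument, written out by Sakai and Sakuma \cite{SS}, uses non-positively curved cubings and the limit circles of checkerboard surfaces. Aimi, Lee, Sakai and Sakuma \cite{ALSS} proved both (1) and (2), after Lee and Sakuma \cite{LS16} had treated knots of genus one. Following a suggestion of Boileau, they consider the $\pi$-rotation which inverts both members of a pair. They find the isometry groups of the link complements from the canonical decompositions, and those of the Heckoid orbifolds from the orbifold theorem and the isometry groups of spherical dihedral orbifolds. The fixed arcs of the involutions then give several families of candidates, which are examined in turn.

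Our proof also starts from Boileau's $\pi$-rotation and, like \cite{ALSS}, uses the dihedral quotient of the group. The difference is that we compare two generating pairs with each other. We may arrange that they share a member fixing $\infty$. If their other members fix $x$ and $y$, then the product of the two $\pi$-rotations is the translation by $2(x-y)$. It normalises the group and acts trivially on the dihedral quotient. For a link group, a congruence between linking numbers puts $x-y$ in an explicit lattice, and an index computation leaves room for only two pairs. For a Heckoid group, Shimizu's lemma shows that the translation is a power of the shared member, and the dihedral quotient shows that the exponent is even. Thus we need no isometry groups, link diagrams, continued fractions or lists of candidates.

Besides the definitions of the groups and textbook facts on Kleinian groups, we quote one result: Adams' theorem that the pairs in (1) consist of meridians. Both earlier proofs take it as their starting point too.

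The linking numbers that we use go back to Burde \cite{Burde}, who showed that they distinguish $2$-bridge links (see \cite{CWX} for a recent application). We compute them in the great circle model described by Walsh \cite{Walsh}. The idea that linking numbers in a covering restrict the symmetries of a knot appears in Murasugi \cite{Murasugi}. Lemma \ref{lem:root} adapts Adams' proof that parabolic generators are primitive \cite[p.~197]{Adams}.

The groups are described in Section \ref{sec:groups}, and the $\pi$-rotations in Section \ref{sec:inverting}. Section \ref{sec:covering} sets up the dihedral covering. The two assertions of Theorem \ref{thm:main} are proved in Sections \ref{sec:link} and \ref{sec:Heckoid}, respectively.

\section{Description of the groups in Theorem \ref{thm:main}}
\label{sec:groups}

We follow \cite[Section 3]{LS13} and \cite[Sections 2 and 3]{AOPSY}. Throughout, $r=q/p$ with $p\ge1$ and $\gcd(p,q)=1$. Let $J<\hat J$ be the groups of maps $\xi\mapsto\pm\xi+\eta$ of $\RR^2$ with $\eta\in2\ZZ^2$ and $\eta\in\ZZ^2$, respectively. The four-times punctured sphere $S=(\RR^2-\ZZ^2)/J$ is a regular $4$-fold covering of the orbifold $\hat S=(\RR^2-\ZZ^2)/\hat J$. A generic line of slope $s\in\QQ\cup\{\infty\}$ projects to simple loops $u_s$ in $S$ and $v_s$ in $\hat S$, and $u_s=v_s^2$ in $\pi_1(\hat S)$.

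The rational tangle of slope $s$ is the trivial $2$-string tangle whose complement is bounded by $S$ and contains a disc bounded by $u_s$. Gluing the tangles of slopes $\infty$ and $r$ gives the $2$-bridge link $K(r)$, which is a knot for odd $p$ and has two components for even $p$. Each tangle contains a standard arc joining its two strings. These arcs are the {\it upper} and {\it lower tunnels}, and the meridians at their ends form the {\it upper} and {\it lower meridian pairs}. Each pair generates the group of its tangle, and hence the link group. We write $\{a,b\}$ for the upper pair. It is represented by loops in $S$ round the two ends of the arc $[0,1]\times\{0\}$, oriented so that $ab=u_0$.

If $q\not\equiv\pm1\pmod p$, then $S^3-K(r)\cong\HH^3/G(r)$ for a torsion-free Kleinian group $G(r)$ of finite covolume. By a {\it meridian} in $G(r)$ we mean any conjugate of a meridional loop, with either orientation. Each parabolic fixed point is fixed by exactly two meridians, which are inverse to each other. The result of Adams that we use is the following.

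\begin{theorem}[{\cite[Theorem 4.3]{Adams}}]
\label{thm:Adams}
Both members of a parabolic generating pair of a hyperbolic $2$-bridge link group are meridians.
\end{theorem}

Now let $r\in\QQ$ be arbitrary and let $m=2n\ge3$ be an integer. The group
\begin{equation}
\label{eq:Heckoid}
\hat G=\pi_1(\hat S)/\nc{v_\infty^2,\ v_r^m}
\end{equation}
is the fundamental group of a pared $3$-orbifold, whose uniformisation realises $\hat G$ as a geometrically finite Kleinian group. In this realisation $v_r$ is elliptic of order $m$, and the parabolic elements are the non-trivial powers of the conjugates of the loop round the puncture of $\hat S$. The {\it Heckoid group} $G(r;n)$ is the image of $\pi_1(S)$ in $\hat G$. (The equivalent description by weighted graphs, used in \cite{ALSS}, is derived in \cite[Propositions 5.2 and 5.3]{LS13}.) Since $u_\infty$ is killed, $\{a,b\}$ is a parabolic generating pair of $G(r;n)$. The construction has the following consequences.
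\begin{enumerate}
\item[(H1)] $G(r;n)$ is geometrically finite. It is not free, as it contains the elliptic element $u_r$.
\item[(H2)] The parabolic elements of $G(r;n)$ fixing a given parabolic fixed point form, with the identity, a cyclic group conjugate in $G(r;n)$ to $\langle a\rangle$ or $\langle b\rangle$.
\end{enumerate}
For (H2), note that a conjugate of the loop round the puncture of $\hat S$ is a loop round a puncture of $S$, and so is a meridian of one of the two strings of the upper tangle.

\section{Inverting elliptic elements and the normaliser}
\label{sec:inverting}

Let $\{\alpha,\beta\}$ be a parabolic generating pair of a Kleinian group $\Gamma$, and let $N(\Gamma)$ be the normaliser of $\Gamma$ in $\PSL(2,\CC)$. The $\pi$-rotation $h$ whose axis joins the fixed points of $\alpha$ and $\beta$ conjugates each of them to its inverse. As in \cite{ALSS}, it is called the {\it inverting elliptic element} of the pair. If the fixed points are $\infty$ and $x\in\CC$, it is $h_x(z)=2x-z$. Note that
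\begin{equation}
\label{eq:product}
h_xh_y(z)=z+2(x-y).
\end{equation}

\begin{lemma}
\label{lem:inverting}
{\rm (1)} The group $N(\Gamma)$ is discrete and contains $h$.

{\rm (2)} If a homomorphism $\rho$ from $\Gamma$ to a group satisfies $\rho(\alpha)^2=\rho(\beta)^2=1$, then $\rho(h\gamma h^{-1})=\rho(\gamma)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is discrete, an element of $N(\Gamma)$ close enough to the identity commutes with $\alpha$ and $\beta$. These are parabolic with distinct fixed points, so the element is the identity. The other assertions hold because $h$ inverts the generators.
\end{proof}

\section{Dihedral coverings of $2$-bridge links}
\label{sec:covering}

In this section and the next, $\Gamma=G(r)$ is a hyperbolic $2$-bridge link group. Replacing $r$ by $r+1$ or $-r$ changes the link and its tunnels only by a homeomorphism of $S^3$, so we may assume
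\[
1<q<p/2.
\]

We first recall the classical model of $K(r)$ (cf.\ \cite[Section 3]{Walsh}). Put $\zeta=e^{\pi i/p}$, and let $D$ be the dihedral group of order $2p$ acting on $S^3\subset\CC^2$ with generators
\[
t(z,w)=(\zeta^2z,\zeta^{2q}w),\qquad s_0(z,w)=(\bar z,\bar w).
\]
For $k\in\ZZ$, the fixed point set of the involution $s_k=t^ks_0$ is the great circle
\[
L_k=\{(\zeta^k\cos\theta,\ \zeta^{kq}\sin\theta)\mid\theta\in\RR\},
\]
which we orient by $\theta$. As a set, $L_k$ depends only on $k$ modulo $p$, and $L=L_0\cup\dots\cup L_{p-1}$ is a link with $p$ components.

The quotient $(S^3,L)/D$ is $(S^3,K(r))$. Indeed, each of the solid tori $|w|\le|z|$ and $|z|\le|w|$ becomes, modulo $t$, a solid torus on which $s_0$ acts as the standard involution. Its quotient by $D$ is therefore a trivial tangle, and its core projects to the tunnel. On the common boundary, use coordinates $(\xi_1,\xi_2)$ with $\arg z=\pi\xi_1/p$ and $\arg w=\pi(r\xi_1-\xi_2)$. They identify the quotient of this torus with $\RR^2/J$, and the meridians of the two solid tori have slopes $\infty$ and $r$.

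Two properties of the oriented circles $L_k$ will be used. The first is
\begin{equation}
\label{eq:shift}
t(L_k)=L_{k+2}\qquad(k\in\ZZ).
\end{equation}
For the second, recall that the linking number of two disjoint great circles is the sign of the determinant formed by oriented bases of their planes. Orient $\CC^2$ by the coordinates $(\operatorname{Re}z,\operatorname{Re}w,\operatorname{Im}z,\operatorname{Im}w)$. The determinant for $L_0$ and $L_k$ is then $\sin(\pi k/p)\sin(\pi kq/p)$, so
\begin{equation}
\label{eq:linking}
\varepsilon_k:=\lk(L_0,L_k)=\sgn\sin(\pi kq/p)\qquad(0<k<p).
\end{equation}

The covering $S^3-L\to S^3-K(r)$ gives an epimorphism $\rho:\Gamma\to D$ with kernel $\Gamma_0$, such that $\HH^3/\Gamma_0=S^3-L$ and $\gamma\in\Gamma$ acts on this manifold as $\rho(\gamma)$. If $\mu\in\Gamma$ is a meridian, a small horoball at its fixed point covers a deleted neighbourhood of some $L_k$. Since the branching index is $2$, we have
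\begin{equation}
\label{eq:meridian}
\rho(\mu)=s_k,\quad\text{and $\mu^2\in\Gamma_0$ is a meridian of $L_k$.}
\end{equation}

\begin{lemma}
\label{lem:homology}
Let $h$ be the inverting elliptic element of a parabolic generating pair of $\Gamma$. Then conjugation by $h$ preserves $\rho$, and acts on $H_1(\Gamma_0)$ as $-1$.
\end{lemma}

\begin{proof}
The pair consists of meridians by Theorem \ref{thm:Adams}, so the first assertion follows from \eqref{eq:meridian} and Lemma \ref{lem:inverting}(2). In particular, $h$ normalises $\Gamma_0$.

Since the pair generates $H_1(\Gamma)$, it contains a meridian of each component of $K(r)$. Thus any meridian $\mu$ is conjugate to a member of the pair or its inverse, and so $\mu'=h\mu h^{-1}$ is conjugate in $\Gamma$ to $\mu^{-1}$. As $\rho(\mu')=\rho(\mu)$, the elements $\mu^2$ and $(\mu')^2$ are meridians of the same component of $L$, by \eqref{eq:meridian}. Hence $[(\mu')^2]=\pm[\mu^2]$ in $H_1(\Gamma_0)$. Their images in $H_1(\Gamma)$ are $-2[\mu]$ and $2[\mu]$, and $[\mu]$ has infinite order, so the sign is minus. Finally, the classes $[\mu^2]$ generate $H_1(\Gamma_0)=H_1(S^3-L)$.
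\end{proof}

\section{Counting the generating pairs of $2$-bridge link groups}
\label{sec:link}

After conjugation, we may assume that the meridian $a$ fixes $\infty$ and that $\rho(a)=s_0$. The stabiliser $P$ of $\infty$ in $\Gamma$ consists of translations, and we regard it as a lattice in $\CC$. The sublattice $P_0=P\cap\Gamma_0$ is the peripheral subgroup of $L_0$. It has a basis $\mu_0,\lambda_0\in\CC$, where $\mu_0$ is a meridian having linking number $1$ with $L_0$, and $\lambda_0$ is a parallel of the oriented circle $L_0$ having linking number $0$ with it. Put
\[
\Lambda=\ZZ\,\frac{\mu_0}{2}+\ZZ\,\frac{\mu_0+\lambda_0}{4}.
\]
This lattice contains $\frac12P_0$, and $[\Lambda:P_0]=8$. The group $P/P_0\cong\rho(P)$ is the stabiliser of the set $L_0$ in $D$, that is, the centraliser of $s_0$. It is $\ZZ_2$ for odd $p$ and $(\ZZ_2)^2$ for even $p$. Hence $P\subset\frac12P_0\subset\Lambda$, and
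\begin{equation}
\label{eq:index}
[\Lambda:P]=
\begin{cases}
4&\text{if $p$ is odd,}\\
2&\text{if $p$ is even.}
\end{cases}
\end{equation}

Let $X\subset\CC$ be the set of fixed points of the parabolic elements $\beta$ with $\langle a,\beta\rangle=\Gamma$. The following proposition is the main step of the proof.

\begin{proposition}
\label{prop:lattice}
If $x,y\in X$, then $x-y\in\Lambda$.
\end{proposition}

\begin{proof}
Let $g=h_xh_y$, the translation by $2(x-y)$. By Lemma \ref{lem:homology}, conjugation by $g$ preserves $\rho$ and acts trivially on $H_1(\Gamma_0)$. Since $g$ and the lattice $P_0$ lie in the discrete group $N(\Gamma)$, we have $g^d\in P_0$ for some $d\ge1$. Write
\[
2d(x-y)=A\mu_0+B\lambda_0\qquad(A,B\in\ZZ),
\]
and let $c_k$ be the linking number of $[g^d]\in H_1(S^3-L)$ with $L_k$. Then
\[
c_0=A,\qquad c_k=B\varepsilon_k\quad(0<k<p).
\]

Choose $\tau\in\Gamma$ with $\rho(\tau)=t$. Since $\rho(g^{-1}\tau g)=\rho(\tau)$, the element $\delta=g^{-1}\tau g\tau^{-1}$ lies in $\Gamma_0$. Moreover,
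\[
\tau g^d\tau^{-1}=(g\delta)^d
=g^d\,(g^{-(d-1)}\delta g^{d-1})\cdots(g^{-1}\delta g)\,\delta .
\]
As $g$ acts trivially on $H_1(\Gamma_0)$, this gives $t_*[g^d]=[g^d]+d[\delta]$. Taking linking numbers with $L_{k+2}$ and using \eqref{eq:shift}, we obtain
\begin{equation}
\label{eq:congruence}
c_k\equiv c_{k+2}\pmod d\qquad(k\in\ZZ).
\end{equation}

Since $2q<p$, we have $\varepsilon_2=1$ by \eqref{eq:linking}, and so $c_0\equiv c_2$ reads $A\equiv B\pmod d$. Next, let $k$ be the least integer with $kq>p$. From $1<q<p/2$ we get $3\le k<p$ and
\[
0<(k-2)q<p<kq<2p.
\]
Thus $\varepsilon_{k-2}=1$ and $\varepsilon_k=-1$, and \eqref{eq:congruence} gives $2B\equiv0\pmod d$. Therefore
\[
x-y=\frac{A-B}{d}\cdot\frac{\mu_0}{2}+\frac{2B}{d}\cdot\frac{\mu_0+\lambda_0}{4}\in\Lambda.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
For $x\in X$, let $\beta_x$ be one of the two meridians fixing $x$. A parabolic generating pair consists of meridians and contains a meridian of each component, so it is equivalent to $\{a,\beta_x\}$ for some $x\in X$. Since $P$ commutes with $a$, it preserves $X$, and $x\mapsto\{a,\beta_x\}$ induces a surjection
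\[
\Phi:X/P\longrightarrow\{\text{equivalence classes of parabolic generating pairs of $\Gamma$}\}.
\]
By Proposition \ref{prop:lattice}, $X/P$ has at most $[\Lambda:P]$ elements. If $p$ is even, \eqref{eq:index} shows that there are at most two classes.

If $p$ is odd, it suffices by \eqref{eq:index} to find two points in each fibre of $\Phi$. Let $x\in X$. Since $K(r)$ is a knot, some $\gamma\in\Gamma$ conjugates $\beta_x$ to $a^{\pm1}$, and then $\gamma(x)=\infty$. The pair $\{a,\gamma a\gamma^{-1}\}$ is equivalent to $\{a,\beta_x\}$, so $\gamma(\infty)$ lies in $X$ and has the same image under $\Phi$ as $x$. If $\gamma(\infty)=u(x)$ for a translation $u\in P$, then $u^{-1}\gamma$ interchanges $x$ and $\infty$, and so has order $2$. This is impossible because $\Gamma$ is torsion-free. Thus there are again at most two classes.

It remains to distinguish the upper and lower meridian pairs. Since $\rho$ maps meridians to involutions, $\rho(\alpha\beta)$ depends, up to conjugation and inversion, only on the class of $\{\alpha,\beta\}$. (This is the invariant $\omega$ of \cite{ALSS}.) The upper tunnel lifts to the arc of the circle $w=0$ from $(1,0)\in L_0$ to $(\zeta,0)\in L_1$. The lower tunnel lifts to the arc of the circle $z=0$ from $(0,1)\in L_0$ to $(0,\zeta)\in L_{q'}$, where $qq'\equiv1\pmod p$. By \eqref{eq:meridian}, the invariants of the two pairs are $s_1s_0=t$ and $s_{q'}s_0=t^{q'}$. The only conjugates of $t^{\pm1}$ in $D$ are $t^{\pm1}$, and $q'\not\equiv\pm1\pmod p$. So the two pairs are inequivalent.
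\end{proof}

\section{Counting the generating pairs of Heckoid groups}
\label{sec:Heckoid}

The cusps of a Heckoid group have rank one, and the following lemma takes the place of Proposition \ref{prop:lattice}. Its proof uses Shimizu's lemma \cite[II.C.5]{Maskit}, which implies that if $z\mapsto z+c$ and $z\mapsto z/(cz+1)$, with $c\ne0$, lie in a discrete group, then $|c|\ge1$.

\begin{lemma}
\label{lem:root}
If $\{\alpha,\beta\}$ is a parabolic generating pair of a non-free Kleinian group $\Gamma$, then neither $\alpha$ nor $\beta$ is a proper power in $N(\Gamma)$.
\end{lemma}

\begin{proof}
Conjugate so that $\alpha(z)=z+c$ and $\beta(z)=z/(cz+1)$. The involution $\sigma(z)=1/z$ conjugates $\alpha$ to $\beta$, so it belongs to $N(\Gamma)$, and it is enough to treat $\alpha$. Suppose $\alpha=g^k$ with $g\in N(\Gamma)$ and $k\ge2$. Then $g(z)=z+c/k$. Shimizu's lemma, applied to $g$ and $\sigma g\sigma$ in the discrete group $N(\Gamma)$, gives $|c|\ge k\ge2$. Hence every non-trivial power of $\alpha$ maps $\{|z|<1\}$ into $\{|z|>1\}$, and every non-trivial power of $\beta$ maps $\{|z|>1\}$ into $\{|z|<1\}$. By the ping-pong lemma $\Gamma$ is free, a contradiction.
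\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\Gamma=G(r;n)$ and $m=2n$. The shear $(\xi_1,\xi_2)\mapsto(\xi_1,\xi_1+\xi_2)$ identifies the constructions of $G(r;n)$ and $G(r+1;n)$, so we may assume $0\le r<1$.

We first write down the dihedral quotient. The covering $\RR^2-\ZZ^2\to\hat S$ gives a homomorphism $\pi_1(\hat S)\to\hat J$. It sends $v_\infty$ and $v_r$ to the translations by $\pm(0,1)$ and $\pm(p,q)$, and sends $a$ and $b$ to the $\pi$-rotations about $(0,0)$ and $(1,0)$. Let $\hat J$ act on the first coordinates of the points of $\ZZ^2$, taken modulo $mp$. Both relators in \eqref{eq:Heckoid} act trivially, so we obtain an action $\rho$ of $\Gamma$ on $\ZZ/mp\ZZ$ with
\[
\rho(a):j\mapsto-j,\qquad\rho(b):j\mapsto2-j.
\]
These involutions commute only if $mp$ divides $4$. Since $m\ge3$,
\begin{equation}
\label{eq:commute}
\text{$\rho(a)$ and $\rho(b)$ commute only if $r=0$ and $m=4$.}
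\end{equation}

Let $\{\alpha,\beta\}$ be a parabolic generating pair of $\Gamma$. By (H1), (H2) and Lemma \ref{lem:root}, each of $\alpha,\beta,a,b$ generates the cyclic parabolic subgroup at its fixed point, and each of $\alpha,\beta$ is conjugate to $a^{\pm1}$ or $b^{\pm1}$. In particular, $\rho(\alpha)^2=\rho(\beta)^2=1$. Passing to an equivalent pair, and exchanging the names of $a$ and $b$ if necessary, we may assume $\alpha=a$. Choose the coordinate so that $a(z)=z+1$ and $b$ fixes $0$, and let $x\in\CC$ be the fixed point of $\beta$.

Every translation in $N(\Gamma)$ is a power of $a$. Indeed, a rank one parabolic fixed point of a geometrically finite group is doubly cusped \cite[VI.C.7]{Maskit}, so the limit points of $\Gamma$ in $\CC$ lie in a strip $|\operatorname{Im}z|\le C$. Since $N(\Gamma)$ preserves the limit set, its translations form a discrete subgroup of $\RR$. This cyclic group is generated by $a$, by Lemma \ref{lem:root}.

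Applying this to $h_xh_0$, we see from \eqref{eq:product} that $2x\in\ZZ$. After conjugating $\{a,\beta\}$ by a power of $a$, we have $x=0$ or $x=1/2$. If $x=0$, then $\beta=b^{\pm1}$, and the pair is equivalent to $\{a,b\}$.

Suppose $x=1/2$, so that $a=h_xh_0$. By Lemma \ref{lem:inverting}(2), applied to both pairs, $\rho(aba^{-1})=\rho(b)$. Hence $r=0$ and $m=4$ by \eqref{eq:commute}, and $\rho(\Gamma)\cong(\ZZ_2)^2$. In this case $ab$, being conjugate to $u_0=v_0^2$, has order $2$ and so has trace $0$. Writing $b(z)=z/(cz+1)$, we get $c=-2$, whence $b^{-1}(\infty)=1/2$. It follows that $\beta=b^{-1}a^{\pm1}b$, and so $\rho(\beta)=\rho(a)$. Then $\rho(\Gamma)=\langle\rho(a),\rho(\beta)\rangle$ is cyclic, a contradiction.
\end{proof}

\end{document}
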